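\documentclass{llncs}

\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb}

\newcommand{\AEC}{{\sc Activation Edge-Cover}}
\newcommand{\FL}{{\sc Facility Location}}
\newcommand{\MPEC}{{\sc Min-Power Edge-Cover}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bq}{{\bf q}}

\begin{document}

\title{Approximating activation edge-cover \\ one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
How simple can an algorithm for {\AEC} be, if it is to achieve the ratio $1+\omega(\theta)$ of Nutov and Shalom?
Here $\theta$ is the slope of the instance and $\omega(\theta)$ solves $x+1=\ln(\theta/x)$.
We show that it suffices to activate one edge at a time,
always taking the edge that most reduces, per unit paid, the cost of covering the terminals separately.
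The analysis consists of one inequality for a star and one integral.
It needs no auxiliary covering problem, no subroutine for minimum density stars, and no maximization to identify the ratio.
The same argument gives the other two ratios in their theorem:
$1+\ln(\Delta+1)$ in general and $1+\ln\Delta$ for independent terminals,
where every node has at most $\Delta$ terminal neighbors.
\end{abstract}

\section{Introduction} \label{s:intro}

Let $G=(V,E)$ be a loopless multigraph in which every edge $e=uv$ carries
two non-negative {\bf thresholds} $t^e_u$ and $t^e_v$, one at each end.
An {\bf assignment} $\ba$ puts a number $a_v \geq 0$ on every node $v$.
We write $\ba(X)=\sum_{v \in X} a_v$ and call $\ba(V)$ the {\bf value} of $\ba$.
The edge $e=uv$ is {\bf active} under $\ba$ if $a_u \geq t^e_u$ and $a_v \geq t^e_v$.
An edge set {\bf covers} the ends of its edges.
The following problem belongs to the activation model of Panigrahi \cite{P}.

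\begin{center} \fbox{\begin{minipage}{0.96\textwidth} \noindent
\underline{\AEC} \\
{\em Input:} \ A multigraph $G=(V,E)$ with thresholds, and terminals $R \subseteq V$. \\
{\em Output:} A least value assignment whose active edges cover $R$.
\end{minipage}} \end{center}

We assume that no terminal is isolated, so a feasible assignment exists, and we denote the optimal value by $\opt$.
Following \cite{NS}, associate two numbers with each terminal $u$:
\begin{itemize}
\item[$\bullet$]
$\displaystyle q_u=\min_{e=uv \in E} t^e_u$, an amount that every feasible assignment must put on $u$;
\item[$\bullet$]
$\displaystyle c_u=\min_{e=uv \in E}(t^e_u+t^e_v)-q_u$, the further amount needed to cover $u$ alone.
\end{itemize}
Setting $q_v=0$ on non-terminals, we get an assignment $\bq$.
The instance is {\bf $\theta$-bounded}, or has {\bf slope} at most $\theta$, if $c_u \leq \theta q_u$ for every $u \in R$.
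For $\theta>0$ let $\omega(\theta)$ be the unique positive root of $x+1=\ln(\theta/x)$, and let $\omega(0)=0$.
Let $\Delta$ be the largest number of terminal neighbors that a node of $G$ has.
We give a short proof of the main theorem of Nutov and Shalom \cite[Theorem~1]{NS},
which was later published jointly with Kortsarz \cite{NKS}.

\begin{theorem} \label{t:main}
There is a deterministic polynomial time algorithm for {\AEC} whose approximation ratio is at most each of the following:
\begin{enumerate}
\item[{\em (i)}] $1+\omega(\theta)$, if the instance is $\theta$-bounded;
\item[{\em (ii)}] $1+\ln(\Delta+1)$;
\item[{\em (iii)}] $1+\ln\Delta$, if no two terminals are adjacent.
\end{enumerate}
\end{theorem}

Two special cases illustrate the theorem; both are from \cite{NS}, where more can be found.

\paragraph{\FL} \ \\
The terminals are the clients, and an edge from a client $u$ to a facility $v$
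has the service cost as its threshold at $u$ and the opening cost as its threshold at $v$.
If on every edge the second is at most $\theta$ times the first, then the instance is $\theta$-bounded,
and the ratio is $1+\omega(\theta)$ even for non-metric service costs.
Without such a restriction, a logarithmic ratio follows from Hochbaum's greedy algorithm on stars \cite{H}.

\paragraph{\MPEC} \ \\
The two thresholds of each edge are equal, so $\theta=1$ and the ratio is $1+\omega(1)<1.2785$.
The ratios known before \cite{NS} were $1.5$ \cite{KN} and $1.406$ \cite{CKN}.

\medskip

The proof in \cite{NS} starts from $\bq$ and measures progress by the sum of $c_u$ over the uncovered terminals.
It analyzes a relative greedy algorithm for an abstract problem on set functions,
and shows that {\AEC} is equivalent to an instance of that problem.
It then maximizes the resulting bound by calculus,
and gives a subroutine that finds a best star among exponentially many.
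The published versions \cite{NKS} also rest on the abstract problem, and we know of no simpler proof.
Recent work on multicovers \cite{BN} gives a ratio logarithmic in the slope by LP rounding, but with larger constants.

Stars enter the algorithm of \cite{NS} because its measure gives no credit for a terminal until that terminal is covered.
We use instead the {\em current} cost of covering each terminal.
Then one edge of a star, the one with the largest threshold at the center, earns credit for all the leaves,
since afterwards each leaf lacks only its own share.
So the algorithm can choose among single edges, and stars appear only in the analysis.
The algorithm runs until it is feasible, so there is no completion step.
Finally, splitting one integral at a suitable point yields the equation of $\omega(\theta)$ directly.

The other ingredients are known.
Paying for $\bq$ in advance, and comparing with the stars of an optimal solution, are taken from \cite{NS}.
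Bounding greedy payments by an integral is the usual method for greedy covering and relative greedy algorithms
\cite{W,RZ,GHNP}, and \cite{NS} uses it too.
Our selection rule is an analogue of greedy augmentation for {\FL}, due to Guha and Khuller \cite{GK} and Charikar and Guha \cite{CG},
which opens one facility at a time according to the saving per unit of opening cost.
The proof below does not rely on any cited result.

Section~\ref{s:alg} describes the algorithm and bounds the cost of one iteration.
Section~\ref{s:ratio} derives Theorem~\ref{t:main} from this bound.

\section{The single-edge greedy algorithm} \label{s:alg}

Write $x^+=\max\{x,0\}$. Given an assignment $\ba$, define the {\bf price} of an edge $e=uv$
and the {\bf deficit} of a terminal $u$ by
$$
p_\ba(e)=(t^e_u-a_u)^+ + (t^e_v-a_v)^+ \ , \qquad\quad d_\ba(u)=\min_{e=uv \in E} p_\ba(e) \ .
$$
Let $D(\ba)=\sum_{u \in R} d_\ba(u)$ be the total deficit; thus $\ba$ is feasible if and only if $D(\ba)=0$.

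To {\bf buy} $e$ is to raise each end of $e$ to its threshold, if it is below it.
The resulting assignment $\ba^e$ has value $\ba(V)+p_\ba(e)$, and none of its deficits is larger than under $\ba$.
The {\bf gain} of $e$ is $g_\ba(e)=D(\ba)-D(\ba^e) \geq 0$.
If the gain is positive, then the {\bf density} of $e$ is $p_\ba(e)/g_\ba(e)$.

\medskip
\begin{algorithm}[H]
\caption{Single-edge greedy} \label{a:greedy}
$\ba \gets \bq$\;
\While{$D(\ba)>0$}{
$\ba \gets \ba^e$, where $e$ has least density among the edges of positive gain\;}
\Return{$\ba$}\;
\end{algorithm}
\medskip

If $d_\ba(u)>0$, then a cheapest edge at $u$ has price $d_\ba(u)$ and gain at least $d_\ba(u)$.
Hence every iteration finds an edge, and {\em its density is at most $1$}.
This edge was inactive and now stays active, so there are at most $|E|$ iterations.
A gain can be computed by one pass over the edges, so the algorithm returns a feasible assignment in polynomial time.

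For the analysis, fix an optimal assignment. It is at least $\bq$ at every node,
so it has the form $\bq+\bb$ with $\bb \geq 0$. Put
$$
Q=\bq(V) \ , \qquad \tau=\bb(V) \ , \qquad \mbox{so that} \qquad \opt=Q+\tau \ .
$$
Among its active edges choose an inclusion minimal cover $J$ of $R$.
By minimality every edge of $J$ has an end of degree $1$ in $J$, so the components of $J$ are stars.
We also use $S$ for the node set of a star $S$; these sets are disjoint and contain all terminals.
Since $\bq+\bb$ activates $J$,
\begin{equation} \label{e:short}
(t^e_v-a_v)^+ \leq b_v \qquad \mbox{for every } \ba \geq \bq \mbox{ and every end } v \mbox{ of an edge } e \in J \ .
\end{equation}

\begin{lemma} \label{l:density}
In an iteration that starts with the assignment $\ba$, the edge bought has density
$\rho \leq \min\{1,\tau/D(\ba)\}$.
\end{lemma}
\begin{proof}
We have seen that $\rho \leq 1$.
Take a star $S$ of $J$ with center $v$ (either end, if $S$ is a single edge).
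Let $e=uv$ be an edge of $S$ whose threshold at $v$ is largest, and let $L=S \setminus \{u,v\}$.
Buying $e$ would cover $u$ and $v$, and would meet the threshold at $v$ of every edge of $S$.
By (\ref{e:short}), each terminal $x \in L$ would then have deficit at most $b_x$.
So the deficits in $S$ would sum to at most $\bb(L)$, and as no deficit increases,
$$
\sum_{x \in R \cap S} d_\ba(x) \leq g_\ba(e)+\bb(L) \ .
$$
The greedy choice gives $\rho\, g_\ba(e) \leq p_\ba(e)$ (trivially so if $g_\ba(e)=0$),
and (\ref{e:short}) gives $p_\ba(e) \leq b_u+b_v$. Using also $\rho \leq 1$, we get
$$
\rho \sum_{x \in R \cap S} d_\ba(x) \leq b_u+b_v+\bb(L)=\bb(S) \ .
$$
Summing over the stars of $J$ gives $\rho\, D(\ba) \leq \tau$.
\qed
\end{proof}

\section{The approximation ratios (Theorem~\ref{t:main})} \label{s:ratio}

If $D(\bq)=0$ then the algorithm returns $\bq$, which is optimal.
Otherwise, let $D(\bq)=D_0>D_1>\cdots>D_\ell=0$ be the successive total deficits, and let $\ba$ be the output.
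By Lemma~\ref{l:density}, iteration $i$ pays at most
$$
(D_{i-1}-D_i)\min\left\{1,\frac{\tau}{D_{i-1}}\right\} \leq \int_{D_i}^{D_{i-1}} \min\left\{1,\frac{\tau}{x}\right\} dx \ .
$$
Hence for any $M \geq D_0$ and any $s$ with $0<s \leq M$,
\begin{equation} \label{e:main}
\ba(V) \leq Q+\int_0^s 1\, dx+\int_s^M \frac{\tau}{x}\, dx = Q+s+\tau\ln\frac{M}{s} \ .
\end{equation}
It remains to choose $M$ and $s$.

\medskip

For (i), note that an edge attaining the minimum in the definition of $c_u$ has price at most $c_u$ under $\bq$.
Thus $d_\bq(u) \leq c_u \leq \theta q_u$ for all $u \in R$, and $0<D_0 \leq \theta Q$.
Let $\omega=\omega(\theta)$, and take $M=\theta Q$ and $s=\omega Q$.
By the definition of $\omega$ we have $\ln(M/s)=1+\omega$; in particular $s<M$. So (\ref{e:main}) reads
$$
\ba(V) \leq Q+\omega Q+(1+\omega)\tau=(1+\omega)\,\opt \ .
$$

For (ii) and (iii), let $k \geq 1$ be the largest number of terminals in a star of $J$.
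By (\ref{e:short}), every terminal $u$ of a star $S$ has $d_\bq(u) \leq \bb(S)$, so $0<D_0 \leq k\tau$.
With $M=k\tau$ and $s=\tau$, inequality (\ref{e:main}) reads
$$
\ba(V) \leq Q+(1+\ln k)\tau \leq (1+\ln k)\,\opt \ .
$$
A star has at most $\Delta$ terminal leaves, so $k \leq \Delta+1$, which gives (ii).
If no two terminals are adjacent, then a star centered at a terminal contains no other terminal,
so $k \leq \Delta$, which gives (iii).

\medskip

This proves all three parts of Theorem~\ref{t:main}.

\end{document}
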